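\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label={\normalfont(\arabic*)}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{\sc Characterizations of JB-algebras by monotone maps and by second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Roelands and Tiersma proved that a complete order unit space is a JB-algebra if its open cone has an order-anti-automorphism that is homogeneous of degree $-1$. We show that it suffices to have a monotone map, defined on an arbitrarily small ball around the unit, which acts by a non-affine function at the states where its argument is maximal or minimal. The map need not be injective, surjective, homogeneous or continuous. We deduce a criterion in which no map appears: an order unit space is a unital Jordan subalgebra of a JB-algebra if and only if, for each element, the second moments of its unbiased measurements have an infimum. We also characterize the state spaces of JB-algebras, and the compact convex sets that are normal state spaces of JBW-algebras, by analogues of the theorems of Bauer and Choquet--Meyer.
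\end{abstract}

\section{Introduction}

The product of a unital JB-algebra is determined by its order and its unit, and it is an old problem to say which ordered spaces carry such a product. Classical answers are the Koecher--Vinberg theorem in finite dimensions (see \cite{FK}) and the description of state spaces by Alfsen and Shultz \cite{AS78}. For von Neumann algebras there is the theorem of Connes \cite{Co}.

Let $(V,V_+,v)$ be an order unit space with open cone $C=V_+^\circ$ and state space $K$. We say that $V$ \emph{is a JB-algebra} if it has a product which makes it a JB-algebra in the order unit norm, with unit $v$ and cone of squares $V_+$. A \emph{gauge-reversing bijection} of $C$ is an order-anti-automorphism that is homogeneous of degree $-1$. Walsh \cite{Wa18} discovered that in finite dimensions such a map exists only if $V$ is a JB-algebra. After extensions to strictly convex cones \cite{LRvI} and reflexive spaces \cite{LRW}, Roelands and Tiersma \cite{RT} proved this for all complete order unit spaces. Tiersma \cite{Ti} used their theorem to characterize C*-algebras among operator systems.

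In this paper we obtain the conclusion of \cite{RT} from weaker hypotheses. We describe them from three points of view.

\paragraph{Functional-analytic perspective.}
For $x\in V$ let $\min x$ and $\max x$ be the extreme values of $\rho(x)$ as $\rho$ runs through $K$. A state at which one of them is attained is called a \emph{peak state} of $x$. For an interval $I\subset\R$ put
\[
V_I:=\{x\in V:[\min x,\max x]\subset I\}.
\]
Thus $V_{(0,\infty)}=C$, and $V_{(1-r,1+r)}$ is the open ball of radius $r$ around $v$. We call $F\colon V_I\to V$ a \emph{lift} of $f\colon I\to\R$ if
\begin{equation}\label{lift}
\rho(F(x))=f(\rho(x))\quad\text{for every $x\in V_I$ and every peak state $\rho$ of $x$.}
\end{equation}
The continuous functional calculus of a JB-algebra has this property. On its own, \eqref{lift} is no restriction, as every function has a lift to every order unit space. The situation changes if the lift is \emph{monotone}, by which we mean order-preserving or order-reversing.

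\begin{theorem}\label{A}
A complete order unit space $V$ is a JB-algebra if and only if some non-affine function on some open interval has a monotone lift to $V$. If $V$ is a JB-algebra, then every monotone lift of a continuous function $f$ on an open interval is the functional calculus $x\mapsto f(x)$.
\end{theorem}

So JB-algebras are the only complete order unit spaces on which there is a nontrivial theory of monotone functions in the sense of L\"owner \cite{Lo}.

The hypothesis of \cite{RT} is a special case. If $\Phi$ is a gauge-reversing bijection, then $F(x):=\Phi^{-1}(\Phi(v)+\Phi(x))$ preserves the order. For $\mu\in\{\min x,\max x\}$ the element $F(x)$ lies between $\mu v/(1+\mu)$ and $x/(1+\mu)$, so $F$ is a lift of $t/(1+t)$. In Theorem \ref{A} the function is arbitrary and the domain may be as small as one likes. No bijectivity, homogeneity or regularity is required, and the order has to be respected in one direction only. Example \ref{sharp} shows that the remaining hypotheses cannot be omitted.

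\paragraph{Order-theoretic perspective.}
By the Kakutani--Krein theorem \cite{Kak}, a complete order unit space is of the form $C(X)$ exactly when it is a lattice. This criterion asks for certain infima, and not for a map. Theorem \ref{A} leads to criteria of the same kind for JB-algebras.

A (finite, unbiased) \emph{measurement} of $x\in V$ is a finite family of \emph{outcomes} $\lambda_i\in\R$ and elements $e_i\in V_+$ with $\sum e_i=v$ and $\sum\lambda_ie_i=x$. Its \emph{second moment} is $\sum\lambda_i^2e_i$. Let $S(x)$ be the set of second moments of all measurements of $x$. For $a,b\in C$, with order unit norms $\nm{\cdot}_a$ and $\nm{\cdot}_b$, put
\[
Z(a,b):=\{z\in C:\nm z_a+\nm z_b\le1\}.
\]
Finally, borrowing a term from Kubo and Ando \cite{KA}, we call $\sigma\colon C\times C\to C$ a \emph{connection} with \emph{representing function} $f$ if $\sigma$ is order-preserving in each variable and $\sigma(x,tx)=f(t)x$ for all $x\in C$ and $t>0$. We do not impose their transformer inequality or their continuity axiom.

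\begin{theorem}\label{B}
For a complete order unit space $V$ the following are equivalent:
\begin{enumerate}
\item $V$ is a JB-algebra;
\item $S(x)$ has an infimum for every $x\in V$;
\item $Z(a,b)$ has a supremum for all $a,b\in C$;
\item there is a connection on $C$ whose representing function is not affine.
\end{enumerate}
In this case $\inf S(x)=x^2$ and $\sup Z(a,b)=(a^{-1}+b^{-1})^{-1}$, and every connection is given by $\sigma(a,b)=U_{a^{1/2}}f(U_{a^{-1/2}}b)$, where $U$ is the quadratic representation.
\end{theorem}

Without completeness, condition (2) characterizes the unital Jordan subalgebras of JB-algebras; see Theorem \ref{NC}.

The square may be replaced by any convex function $f$ on an open interval $I$. For $x\in V_I$ let $S_f(x)$ be the set of all $\sum f(\lambda_i)e_i$, where $(\lambda_i,e_i)$ is a measurement of $x$ with outcomes in $I$. For $f(t)=|t|$ this set is $\{y:y\ge\pm x\}$, as one sees by using the outcomes $0,\pm L$ with $L$ large. In that case the existence of infima is the lattice condition, so the next theorem also extends the Kakutani--Krein theorem.

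\begin{theorem}\label{Cthm}
Let $V$ be a complete order unit space and $f$ a non-affine convex function on an open interval $I$.
\begin{enumerate}
\item If $S_f(x)$ has an infimum for each $x\in V_I$, then $V$ is a JB-algebra and $\inf S_f(x)=f(x)$.
\item If $I=\R$ and $f$ is not a quadratic polynomial, then all these infima exist if and only if $V\cong C(X)$ for a compact Hausdorff space $X$.
\end{enumerate}
\end{theorem}

\paragraph{Convex-geometric perspective.}
The characterization of state spaces in \cite{AS78} combines several conditions on faces, pure states and orthogonal decompositions. In finite dimensions there are also characterizations by symmetry properties \cite{BH,BUW}, and inequalities for second moments play a role in the reconstruction of quantum theory in \cite{We}. Our criterion concerns the functions
\[
q_x\colon K\to\R,\qquad q_x(\rho):=\inf\{\rho(y):y\in S(x)\}\qquad(x\in V).
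\]
The number $q_x(\rho)-\rho(x)^2$ is the least variance with which $x$ can be measured in the state $\rho$. The function $q_x$ is always concave and upper semicontinuous.

\begin{theorem}\label{D}
Let $K$ be the state space of a complete order unit space $V$.
\begin{enumerate}
\item $K$ is affinely homeomorphic to the state space of a JB-algebra if and only if every $q_x$ is affine and continuous.
\item $K$ is affinely isomorphic to the normal state space of a JBW-algebra if and only if every $q_x$ is affine.
\end{enumerate}
\end{theorem}

The table compares this with the theorems of Bauer and Choquet--Meyer (see \cite[Ch.~II]{Al}), which correspond to the first absolute moment.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|}
\hline
Least moment is & $f(t)=|t|$ & $f(t)=t^2$\\ \hline
affine and continuous & Bauer simplices & state spaces of JB-algebras\\ \hline
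affine & Choquet simplices & normal state spaces of JBW-algebras\\ \hline
\end{tabular}
\end{center}

\textbf{Outline of proof.}
Monotone lifts can be added and composed. In Section \ref{mon} we use averaging and iteration at a parabolic fixed point to pass from one non-affine function to functions converging to $1/t$. A comparison principle forces their lifts to converge, and we show that the limit is a gauge-reversing involution. At this point we invoke the theorem of \cite{RT}, of which we do not give a new proof. In Section \ref{conv} we observe that infima of moments define a convex map, and we obtain a monotone lift by inverting a rescaled version of that map. The main theorems are proved in Section \ref{main}.

Walsh \cite{Wa20} weakened the finite-dimensional hypothesis in another direction, by keeping the order-anti-automorphism and dropping its homogeneity. The corresponding question in infinite dimensions, raised in \cite{RT}, is not treated here.

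\section{Preliminaries}

\subsection{Order unit spaces}

We refer to \cite{Al} for the following facts. All order unit spaces are nonzero and Archimedean, and $\nm\cdot=\nm\cdot_v$. The states determine the order and the norm, and $\min x$ and $\max x$ are attained at pure states. A complete order unit space is the space of continuous affine functions on $K$. The bidual $V^{**}$ is the complete order unit space of bounded affine functions on $K$. Its cone is the weak* closure of $V_+$, and every downward directed subset of this cone has an infimum.

A map $F$ from a convex subset of $V$ into $V$ is \emph{convex} if $\rho\circ F$ is convex for every state $\rho$. If $F$ is convex and $cv\le F\le(c+B)v$ on a closed ball of radius $2r$, then $F$ is $(B/r)$-Lipschitz on the concentric ball of radius $r$. This follows from the same fact for real functions.

We need two standard consequences of the Hahn--Banach theorem.

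\begin{lemma}\label{pure}
If $\psi$ is a pure state and $a,b\in V$, then $\inf\{\psi(c):c\ge a,\ c\ge b\}=\max\{\psi(a),\psi(b)\}$.
\end{lemma}
\begin{proof}
The left side is a sublinear functional $P$ on $V\oplus V$ which dominates the right side. Choose a linear functional $(\alpha,\beta)\le P$ that agrees with $P$ at $(a,b)$. Since $P\le0$ on negative pairs, $\alpha$ and $\beta$ are positive. Since $P(c,c)=\psi(c)$, their sum is $\psi$. By purity $\alpha=s\psi$ with $s\in[0,1]$, so $P(a,b)=s\psi(a)+(1-s)\psi(b)$.
\end{proof}

\begin{lemma}\label{closure}
Let $A_1,\dots,A_n$ be convex subsets of a normed space $X$ with a common interior point. Then $\overline{A_1\cap\dots\cap A_n}=\overline{A_1}\cap\dots\cap\overline{A_n}$, where bars denote weak* closures in $X^{**}$.
\end{lemma}
\begin{proof}
We may assume that $n=2$ and that the interior point is $0$. Let $p_j$ be the Minkowski functional of $A_j$. If $\phi\in X^*$ and $\phi\le1$ on $A_1\cap A_2$, then $\phi\le\max(p_1,p_2)$. Extending $\phi$ from the diagonal of $X\oplus X$, we get $\phi=\phi_1+\phi_2$ with $\phi_1(x_1)+\phi_2(x_2)\le\max(p_1(x_1),p_2(x_2))$. The $\phi_j$ are continuous and $\sup_{A_1}\phi_1+\sup_{A_2}\phi_2\le1$. Hence $\phi\le1$ on $\overline{A_1}\cap\overline{A_2}$, and the bipolar theorem applies.
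\end{proof}

\subsection{JB-algebras}\label{JBsec}

All JB-algebras are unital, and our references for them are \cite{AS03,HS}. The operator $U_xy:=2x\circ(x\circ y)-x^2\circ y$ is positive and satisfies $U_{U_xy}=U_xU_yU_x$. Inversion reverses the order on $C$ \cite[Lemma 1.31]{AS03}. Unital linear order isomorphisms between JB-algebras are Jordan isomorphisms \cite[Thm.~2.80]{AS03}. A closed unital subalgebra is a JB-algebra in the relative order. The bidual of a JB-algebra, with its natural order, is a JB-algebra containing it as a subalgebra.

A JBW-algebra is a JB-algebra that is a dual space. Its predual consists of the normal functionals, and it is the space of bounded affine functions on its normal state space.

The interval $[\min x,\max x]$ is the convex hull of the spectrum of $x$. The spectral measure of $x$ in a peak state is therefore a point mass. This shows that $x\mapsto f(x)$ is a lift of $f$ for every continuous $f$.

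\begin{theorem}[Roelands--Tiersma {\cite[Thm.~1.1]{RT}}]\label{RTthm}
Let $V$ be a complete order unit space. Suppose there is a bijection $\Phi\colon C\to C$ such that $x\le y\iff\Phi(y)\le\Phi(x)$ and $\Phi(\lambda x)=\lambda^{-1}\Phi(x)$ for all $x,y\in C$ and $\lambda>0$. Then $V$ is a JB-algebra.
\end{theorem}

The next lemma will identify our maps with the functional calculus.

\begin{lemma}\label{vanish}
Let $x,c$ be elements of a JB-algebra and let $L>0$. If $\pm c\le L|x-\mu v|$ for all $\mu\in[\min x,\max x]$, then $c=0$.
\end{lemma}
\begin{proof}
We may assume that $L=1$ and that $l:=\max x-\min x>0$. For $\eps>0$ put $a_\mu:=|x-\mu v|+\eps v$. The element $d:=U_{a_\mu^{-1/2}}c$ has norm at most $1$, so
\[
U_c(a_\mu^{-1})=U_{a_\mu^{1/2}}U_dU_{a_\mu^{1/2}}(a_\mu^{-1})=U_{a_\mu^{1/2}}(d^2)\le a_\mu\le(l+\eps)v.
\]
We integrate over $\mu\in[\min x,\max x]$. For $t$ in this interval, $\int(|t-\mu|+\eps)^{-1}d\mu\ge\log(1+l/\eps)$. Hence $\log(1+l/\eps)\,c^2\le l(l+\eps)v$. Letting $\eps\downarrow0$ gives $c^2=0$.
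\end{proof}

For a complete order unit space $V$, let $\widetilde V:=\ell^\infty(V)/c_0(V)$, and call a class $[x_n]$ positive if $\liminf_n\min x_n\ge0$. The order unit norm of the constant sequence $v$ is the quotient norm $\limsup_n\nm{x_n}$. So $\widetilde V$ is a complete order unit space, and it contains $V$ as the constant sequences.

\begin{lemma}\label{descent}
If $\widetilde V$ is a JB-algebra, then so is $V$.
\end{lemma}
\begin{proof}
Permutations of the indices act on $\widetilde V$ by unital linear order automorphisms, hence by Jordan automorphisms. Their common fixed points form a closed unital subalgebra containing $V$. If a bounded sequence $(x_n)$ is not Cauchy, there are infinitely many disjoint pairs $\{m,n\}$ with $\nm{x_m-x_n}$ bounded away from $0$. The permutation that swaps each of these pairs moves $[x_n]$. So the subalgebra is $V$.
\end{proof}

\section{Monotone lifts}\label{mon}

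In this section we construct a gauge-reversing bijection from a monotone lift, and then determine the monotone lifts on a JB-algebra. The order unit space $V$ is assumed complete only where this is stated.

\subsection{Elementary properties}\label{elem}

Let $F$ be a monotone lift of $f$. Every state is a peak state of $tv$, so $F(tv)=f(t)v$, and $f$ is monotone in the same sense as $F$. It follows that $F(x)$ lies between $f(\min x)v$ and $f(\max x)v$. By \eqref{lift}, these two scalars are the extreme values of $F(x)$, and every peak state of $x$ is a peak state of $F(x)$.

Consequently, if $G$ is a monotone lift of $g\colon J\to\R$ and $f(I)\subset J$, then $G\circ F$ is a monotone lift of $g\circ f$. Affine functions have the obvious monotone lifts. Lifts may be restricted to subintervals. A nonnegative linear combination of order-preserving lifts is an order-preserving lift of the corresponding combination of functions.

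\begin{example}\label{sharp}
Let $V$ be any order unit space of dimension at least $2$.
\begin{enumerate}
\item Given $f$, let $\ell_x$ be an affine function that agrees with $f$ at $\min x$ and $\max x$. Then $x\mapsto\ell_x(x)$ is a lift of $f$. So monotonicity is needed in Theorem \ref{A}.
\item For monotone $f$, the map $x\mapsto f(\max x)v$ is monotone and satisfies \eqref{lift} at the states where $x$ is maximal. The same holds with minima. So both kinds of peak states are needed.
\item Fix $e\in V$ with $\min e=0$ and $\max e=1$, and put $\Phi(x):=e/\min x+(v-e)/\max x$ for $x\in C$. This map is order-reversing and homogeneous of degree $-1$, and the extreme values of $\Phi(x)$ are the inverses of those of $x$. So it is not enough to prescribe the extreme values without the states that attain them.
\end{enumerate}
\end{example}

\subsection{Approximation of the inverse}

\begin{definition}
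An \emph{approximate inversion} is a sequence $(\Phi_n)$ of order-reversing lifts of functions $f_n\colon I_n\to\R$ with the following property: each compact interval $J\subset(0,\infty)$ is contained in $I_n$ for large $n$, and $f_n(t)\to1/t$ uniformly on $J$.
\end{definition}

The iteration in the next proof is the usual one at a parabolic fixed point; see \cite[\S10]{Mi}.

\begin{proposition}\label{approx}
If a non-affine function $f$ on an open interval has a monotone lift to $V$, then $V$ has an approximate inversion.
\end{proposition}
\begin{proof}
After a change of sign, the lift preserves the order. Let $\mathcal A$ be the class of continuous functions on open intervals which, on each compact subinterval, are uniform limits of functions having order-preserving lifts. This class is closed under locally uniform limits. By Section \ref{elem} and uniform continuity, it is closed under composition. It is also closed under $g\mapsto\ell_2\circ g\circ\ell_1$, where $\ell_1,\ell_2$ are affine functions whose slopes have positive product. We have to show that $\mathcal A$ contains $-1/t$ on $(0,\infty)$.

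Let $\eta$ be a smooth probability density supported in $[-\delta,\delta]$, and put $g(t):=\int\eta(s)f(t+s)\,ds$ for those $t$ for which $f(t\pm\delta)$ are defined. Take a partition $(s_k)$ of $[-\delta,\delta]$ of mesh $\kappa$, and let $c_k:=\int_{s_{k-1}}^{s_k}\eta$. Then
\[
\sum_kc_kf(t+s_{k-1})\le g(t)\le\sum_kc_kf(t+s_k),
\]
and the two sums differ by at most $\kappa\nm\eta_\infty(f(t+\delta)-f(t-\delta))$. Hence $g\in\mathcal A$. As $\delta\to0$, the functions $g$ converge to $f$ at its points of continuity. If all of them were affine, $f$ would agree with an affine function on a dense set, and then everywhere by monotonicity. So we may choose $g$ and $t_0$ with $g''(t_0)\ne0$. Since $g'\ge0$, this forces $g'(t_0)>0$.

Put $c:=-2g'(t_0)/g''(t_0)$ and replace $g(t)$ by $(g(t_0+ct)-g(t_0))/(cg'(t_0))$. Then $g\in\mathcal A$ and $g(t)=t-t^2+O(t^3)$. There are $u_0,B>0$ such that
\[
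0<g(u)<u\quad\text{and}\quad\left|\frac1{g(u)}-\frac1u-1\right|\le Bu\qquad(0<u<u_0).
\]
Let $g^{\circ n}$ be the $n$-th iterate. The function $g_n(t):=n\,g^{\circ n}(t/n)$ on $(0,nu_0)$ belongs to $\mathcal A$. Summing the last estimate along the orbit of $t/n$ gives
\[
\left|\frac1{g_n(t)}-\frac1t-1\right|\le\frac{Bt}n .
\]
So $h(t):=t/(1+t)$ on $(0,\infty)$ belongs to $\mathcal A$. For $t>\eps>0$ we have $-1/t=(h(t/\eps-1)-1)/\eps$. As $\eps$ is arbitrary, the proof is complete.
\end{proof}

\subsection{A comparison principle}

Condition \eqref{lift} prescribes a lift at very few states. To obtain an inequality at all states, we touch $x$ from above by an element $z$ which is minimal at a state where the inequality is nearly at its worst.

\begin{lemma}\label{compare}
Let $R\ge1$, $0<\eps\le1$ and $N(R,\eps):=4R^3/\eps^2$. Let $x\in V$ with $\nm x\le R$. Let $G$ be an order-preserving lift of a function $g$ that is defined and satisfies $g(t)\le t+\eps$ on $[\min x,N(R,\eps)]$. If $\nm{G(x)}\le R$, then
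\[
G(x)\le x+3\eps v.
\]
\end{lemma}
\begin{proof}
Put $y:=G(x)-x$ and $\delta:=\eps/R^2$. Let $\rho$ maximize the continuous function $\tau\mapsto\tau(y)+\delta\tau(x)^2$ on $K$, and put $\mu:=\rho(x)$. Define
\[
w:=\rho(y)v-y-2\delta\mu(x-\mu v),\qquad z:=(\mu+\eps)v+\frac{w}{4\eps\delta}.
\]
Then $\rho(w)=0$, and maximality gives $\tau(w)\ge\delta(\tau(x)-\mu)^2$ for all $\tau\in K$. Therefore $\min z=\rho(z)=\mu+\eps$, and
\[
\tau(z)\ge\mu+\eps+\frac{(\tau(x)-\mu)^2}{4\eps}\ge\tau(x)\qquad(\tau\in K).
\]
Moreover $\nm w\le4R+4\eps\le8R$, so $\max z\le2R+2R^3/\eps^2\le N(R,\eps)$. Thus $z\ge x$ lies in the domain of $G$, and
\[
\rho(G(x))\le\rho(G(z))=g(\mu+\eps)\le\mu+2\eps.
\]
Hence $\rho(y)\le2\eps$. Using maximality again, $\tau(y)\le\rho(y)+\delta\mu^2\le3\eps$ for every $\tau\in K$.
\end{proof}

\subsection{Construction of the gauge-reversing bijection}

\begin{proposition}\label{limit}
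Let $V$ be complete and let $(\Phi_n)$ be an approximate inversion. Then $(\Phi_n)$ converges pointwise to an order-reversing map $\Phi\colon C\to C$, homogeneous of degree $-1$, such that
\begin{equation}\label{galois}
\Phi(\Phi(x))\le x\quad\text{and}\quad\min\Phi(x)=1/\max x\qquad(x\in C).
\end{equation}
\end{proposition}
\begin{proof}
Write $B_R:=V_{[1/R,R]}$, and fix $R\ge1$ and $\theta>1$. By Section \ref{elem}, all but finitely many terms of any approximate inversion map $B_R$ into $B_{2R}$.

Let $(\Psi_m)$ be any approximate inversion, and choose $0<\eps\le1$ with $3\eps R\le\theta-1$. For large $m$ and $n$, the map $\Psi_m\circ\Phi_n$ sends $B_R$ into $B_{4R}$, and it is an order-preserving lift of a function that is at most $t+\eps$ on $[1/R,N(4R,\eps)]$. Lemma \ref{compare} gives
\begin{equation}\label{twice}
\Psi_m(\Phi_n(x))\le x+3\eps v\le\theta x\qquad(x\in B_R;\ m,n\text{ large}).
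\end{equation}
The maps $\Psi'_m(y):=\theta^{-1}\Psi_m(\theta^{-1}y)$ also form an approximate inversion. We use \eqref{twice} for the pair $(\Phi_n,\Phi_n)$ on $B_R$, and for the pair $(\Psi'_m,\Phi_n)$ on $B_{2R}$. For $x\in B_R$ and large $m,n$ this yields
\[
\theta^{-1}\Psi_m(x)=\Psi'_m(\theta x)\le\Psi'_m\bigl(\Phi_n(\Phi_n(x))\bigr)\le\theta\,\Phi_n(x).
\]
The roles of the two sequences can be exchanged, so $\nm{\Psi_m(x)-\Phi_n(x)}\le2R(\theta^2-1)$.

As $R$ and $\theta$ were arbitrary, all approximate inversions converge to one and the same map $\Phi\colon C\to C$. It reverses the order, and it satisfies the second part of \eqref{galois} by Section \ref{elem}. For $\lambda>0$ the maps $x\mapsto\lambda\Phi_n(\lambda x)$ form an approximate inversion, so $\lambda\Phi(\lambda x)=\Phi(x)$.

Finally, let $m\to\infty$ in \eqref{twice} to get $\Phi(\Phi_n(x))\le\theta x$. For large $n$ we have $\Phi_n(x)\le\theta\Phi(x)$, and therefore $\theta^{-1}\Phi(\Phi(x))\le\theta x$. Let $\theta\downarrow1$.
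\end{proof}

To get equality in the first part of \eqref{galois}, we show that $1/(\psi\circ\Phi)$ is concave for pure $\psi$. For gauge-reversing bijections this concavity was obtained in \cite[Sec.~3.3]{RT} by means of extremal vectors.

\begin{lemma}\label{invol}
Let $\Phi\colon C\to C$ be order-reversing and homogeneous of degree $-1$, and suppose that \eqref{galois} holds. Then $\Phi\circ\Phi$ is the identity. In particular, $\Phi$ is a gauge-reversing bijection.
\end{lemma}
\begin{proof}
If $\Phi(y)\le c$, then $\Phi(c)\le\Phi(\Phi(y))\le y$. By symmetry,
\[
\Phi(y)\le c\iff\Phi(c)\le y\qquad(c,y\in C).
\]
Hence $\{y\in C:\Phi(y)\le c\}$ is convex.

Let $\psi$ be a pure state and put $h(y):=1/\psi(\Phi(y))$. If $h(y_1),h(y_2)>1$, then Lemma \ref{pure} provides $c\ge\Phi(y_1),\Phi(y_2)$ with $\psi(c)<1$. On the segment from $y_1$ to $y_2$ we then have $\Phi\le c$, and so $h>1$. Thus $\{h>1\}$ is convex. Since $h$ is positive and homogeneous of degree $1$, it is concave.

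Let $x\in C$, and put $x_0:=\Phi(\Phi(x))$ and $p:=x-x_0\ge0$. We have $\Phi(x_0)\ge\Phi(x)$ because $x_0\le x$, and $\Phi(x_0)\le\Phi(x)$ by \eqref{galois}. So $h(x_0+p)=h(x_0)$, and concavity gives $h(x_0+tp)\le h(x_0)$ for $t\ge1$. This holds for every pure state, whence $\Phi(x_0+tp)\ge\Phi(x_0)$. By \eqref{galois}, $\max(x_0+tp)\le\max x_0$ for all $t\ge1$. Therefore $p=0$.
\end{proof}

\subsection{Monotone lifts on JB-algebras}

\begin{proposition}\label{ident}
Let $V$ be a JB-algebra and $F$ a monotone lift of a continuous function $f$ on an open interval $I$. Then $F(x)=f(x)$ for every $x\in V_I$.
\end{proposition}
\begin{proof}
We may assume that $F$ preserves the order. Suppose first that $f$ is Lipschitz, say with constant $1$. Put $[\alpha,\beta]:=[\min x,\max x]$. Choose $d>0$ with $[\alpha-d,\beta+d]\subset I$, and let $L:=(\beta-\alpha+d)/d$.

Fix $\mu\in[\alpha,\beta]$ and put $b:=\beta+d-\mu$. The function
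\[
k(t):=\mu+\frac{bt}{b+t}=\mu+b-\frac{b^2}{b+t}
\]
maps $[0,\infty)$ into $I$, and its functional calculus preserves the order. So $u\mapsto F(k(u))-f(\mu)v$ is an order-preserving lift of a function on $[0,\infty)$ that is at most $t$. Lemma \ref{compare} applies with every $\eps$ and gives $F(k(u))\le f(\mu)v+u$ for all $u\in V_+$.

Let $y:=(x-\mu v)^+$, so that $\max y\le b-d$, and take $u:=b\,y\circ(bv-y)^{-1}$. Then $u\le Ly$ and $k(u)=\mu v+y\ge x$. Hence
\[
F(x)\le f(\mu)v+L|x-\mu v|.
\]
The same argument for the lift $z\mapsto-F(-z)$ gives $F(x)\ge f(\mu)v-L|x-\mu v|$. Thus $\pm(F(x)-f(x))\le(L+1)|x-\mu v|$ for all $\mu\in[\alpha,\beta]$, and $F(x)=f(x)$ by Lemma \ref{vanish}.

In general, shrink $I$ so that $f$ is bounded. For small $\delta>0$ put $F_\delta(z):=\delta^{-1}\int_0^\delta F(z+sv)\,ds$. This Riemann integral exists in norm: every lower sum is below every upper sum, and for one partition their difference has norm at most the mesh times $\nm{F(z+\delta v)-F(z)}$. The map $F_\delta$ is an order-preserving lift of the Lipschitz function $f_\delta(t):=\delta^{-1}\int_0^\delta f(t+s)\,ds$. By the first part,
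\[
f_\delta(x-\delta v)=F_\delta(x-\delta v)\le F(x)\le F_\delta(x)=f_\delta(x).
\]
Both outer terms tend to $f(x)$ as $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
On a JB-algebra, inversion is a monotone lift of $1/t$. Conversely, a monotone lift of a non-affine function yields a gauge-reversing bijection, by Propositions \ref{approx} and \ref{limit} and Lemma \ref{invol}. Then $V$ is a JB-algebra by Theorem \ref{RTthm}. The last assertion is Proposition \ref{ident}.
\end{proof}

\section{Convex maps and moments}\label{conv}

We first prove a counterpart of Theorem \ref{A} for convex maps. We then relate it to the moments of measurements.

\subsection{Jensen maps}

\begin{definition}
Let $f$ be a convex function on an open interval $I$. A \emph{Jensen map} for $f$ is a convex map $F\colon V_I\to V$ such that $f(\rho(x))\le\rho(F(x))$ for all $x\in V_I$ and $\rho\in K$, and
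\begin{equation}\label{chord}
F(x)\le f(a)\frac{bv-x}{b-a}+f(b)\frac{x-av}{b-a}\qquad(a<b\text{ in }I,\ av\le x\le bv).
\end{equation}
\end{definition}

A Jensen map is locally bounded, hence locally Lipschitz. For a Jensen map $Q$ for $t^2$ on $\R$, the two inequalities read
\begin{equation}\label{sq}
2tx-t^2v\le Q(x)\le(a+b)x-abv\qquad(t\in\R,\ av\le x\le bv).
\end{equation}
The case $a=b$ is included by a limit.

\begin{proposition}\label{square}
If a complete order unit space $V$ has a Jensen map $Q$ for $t^2$ on $\R$, then $V$ is a JB-algebra.
\end{proposition}
\begin{proof}
By \eqref{sq} we have $Q(tv)=t^2v$ and $0\le Q(x)\le\nm x^2v$. So $Q$ is $\frac12$-Lipschitz on the closed ball of radius $\frac18$ around $0$.

Let $p\in V_+$ and $\rho\in K$ with $\rho(p)=0$. Then $\rho(Q(tp))=0$ for all real $t$, by \eqref{sq} with $a=0$ or $b=0$. For $0<\eps<1$, convexity gives
\[
\rho(Q(x+tp))\le(1-\eps)\rho\bigl(Q(x/(1-\eps))\bigr)+\eps\rho(Q(tp/\eps)).
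\]
Let $\eps\downarrow0$, and then exchange the roles of $x$ and $x+tp$. We obtain
\begin{equation}\label{null}
\rho(Q(x+tp))=\rho(Q(x))\qquad(x\in V,\ t\in\R).
\end{equation}
(In the terminology of Volkmann \cite{Vo}, both $Q$ and $-Q$ are quasimonotone.)

For $\nm x<\frac1{48}$, the map $y\mapsto x-Q(y)$ is a contraction of the closed ball of radius $\frac1{24}$. So this ball contains a unique solution $y=G(x)$ of $y+Q(y)=x$. We have $G(sv)=g(s)v$, where $g(s):=\frac12(\sqrt{1+4s}-1)$. By Theorem \ref{A}, it suffices to show that $G$ is an order-preserving lift of $g$.

Let $x\le x'$, and put $y:=G(x)$ and $y':=G(x')$. Suppose that $t:=\max(y-y')$ is positive, and let $\rho$ be a state attaining it. The element $p:=y'+tv-y$ is positive and $\rho(p)=0$. Also $\nm{y'+tv}\le\frac18$. By \eqref{null},
\[
\rho(x-x')=t+\rho\bigl(Q(y'+tv)-Q(y')\bigr)\ge t/2>0,
\]
a contradiction. So $G$ preserves the order.

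Now put $y:=G(x)$, $a:=g(\min x)$ and $b:=g(\max x)$. Then $av\le y\le bv$. For $\rho\in K$ the number $s:=\rho(y)$ lies in $[a,b]$, and \eqref{sq} gives
\[
s+s^2\le\rho(x)\le(1+a+b)s-ab.
\]
If $\rho(x)=\min x=a+a^2$, the first inequality forces $s=a$. If $\rho(x)=\max x=b+b^2$, the second forces $s=b$. Hence $G$ is a lift of $g$.
\end{proof}

\begin{theorem}\label{jensen}
If a complete order unit space $V$ has a Jensen map $F$ for a non-affine convex function $f$, then $V$ is a JB-algebra.
\end{theorem}
\begin{proof}
For a smooth probability density $\eta$ of small support, $\int\eta(s)F(x+sv)\,ds$ is a Jensen map for $\int\eta(s)f(t+s)\,ds$. So we may assume that $f$ is smooth and that $f''(t_0)>0$ for some $t_0$. We translate $t_0$ to $0$, subtract the tangent line and multiply by a positive constant. Then $f(t)=t^2+O(t^3)$.

The map $Q_n(x):=n^2F(x/n)$ is a Jensen map for $n^2f(t/n)$, and these functions tend to $t^2$ locally uniformly on $\R$. On any given ball the $Q_n$ are, for large $n$, defined and uniformly bounded, and hence uniformly Lipschitz. Therefore $Q([x_n]):=[Q_n(x_n)]$ is a well-defined convex map on $\widetilde V$.

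For a bounded sequence $(x_n)$ and fixed $t$ we have $Q_n(x_n)\ge2tx_n-t^2v-o(1)v$. This gives the first inequality in \eqref{sq}. If $av\le[x_n]\le bv$ and $a'<a$, $b'>b$, then $a'v\le x_n\le b'v$ for large $n$. By \eqref{chord}, $Q_n(x_n)\le(a'+b')x_n-a'b'v+o(1)v$. Letting $a'\to a$ and $b'\to b$ gives the second inequality. Thus $\widetilde V$ is a JB-algebra by Proposition \ref{square}, and so is $V$ by Lemma \ref{descent}.
\end{proof}

\subsection{Moments of measurements}

Given measurements of $x$ and $y$ and $s\in[0,1]$, multiply their elements $e_i$ by $s$ and $1-s$ respectively and join the two families. This shows that
\begin{equation}\label{mix}
sS_f(x)+(1-s)S_f(y)\subset S_f(sx+(1-s)y).
\end{equation}
The right side of \eqref{chord} belongs to $S_f(x)$, since it comes from a measurement with the two outcomes $a$ and $b$. In particular $\nm x^2v\in S(x)$.

\begin{lemma}\label{infJ}
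If $F(x):=\inf S_f(x)$ exists for all $x\in V_I$, then $F$ is a Jensen map for $f$.
\end{lemma}
\begin{proof}
The infimum of a sum of two sets is the sum of their infima, so $F$ is convex by \eqref{mix}. Inequality \eqref{chord} follows from the remark above. If $\ell\le f$ is affine, then $\ell(x)=\sum\ell(\lambda_i)e_i\le\sum f(\lambda_i)e_i$ for every measurement of $x$ with outcomes in $I$. Hence $\ell(x)\le F(x)$. Taking for $\ell$ a supporting line at $\rho(x)$ gives $f(\rho(x))\le\rho(F(x))$.
\end{proof}

Part (1) of the next lemma is a form of Kadison's inequality \cite{Kad}.

\begin{lemma}\label{JBmom}
Let $V$ be a JB-algebra.
\begin{enumerate}
\item For every $x\in V$, the element $x^2$ is a lower bound of $S(x)$.
\item For convex $f$ on an open interval $I$ and $x\in V_I$, the element $f(x)$ lies in the norm closure of $S_f(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $U_{x-\lambda v}e=U_xe-2\lambda\,x\circ e+\lambda^2e$, every measurement of $x$ satisfies
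\[
\sum\lambda_i^2e_i-x^2=\sum U_{x-\lambda_iv}e_i\ge0.
\]
(2) Let $t_0<\dots<t_n$ be points of $I$ with $t_0v\le x\le t_nv$. Let $h_i$ be the piecewise affine function with these nodes and $h_i(t_j)=\delta_{ij}$. Then $(t_i,h_i(x))$ is a measurement of $x$, and $\sum f(t_i)h_i(x)\to f(x)$ as the partition of $[t_0,t_n]$ is refined.
\end{proof}

\begin{lemma}\label{pointwise}
Let $V$ be an order unit space such that $V^{**}$ is a JB-algebra. Then $q_x(\rho)=\rho(x^2)$ for all $x\in V$ and $\rho\in K$, where the square is taken in $V^{**}$.
\end{lemma}
\begin{proof}
Lemma \ref{JBmom}(1) gives $q_x(\rho)\ge\rho(x^2)$. By Lemma \ref{JBmom}(2), it remains to show that $q_x(\rho)\le\sum t_i^2\rho(e_i)$ for every measurement $(t_i,e_i)_{i=0}^n$ of $x$ in $V^{**}$.

Apply Lemma \ref{closure} to the subsets $V_+^n$ and $\{(e_1,\dots,e_n):\sum_{i\ge1}e_i\le v\}$ of $V^n$. We get nets $e_i^\gamma\in V_+$ with $\sum_{i=0}^ne_i^\gamma=v$ and $e_i^\gamma\to e_i$ weak*. Then $x^\gamma:=\sum t_ie_i^\gamma$ tends to $x$ weakly, and $q_{x^\gamma}(\rho)\le\sum t_i^2\rho(e_i^\gamma)$. The function $y\mapsto q_y(\rho)$ is convex by \eqref{mix} and lies between $0$ and $\nm y^2$. It is therefore norm continuous and weakly lower semicontinuous, so we may pass to the limit.
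\end{proof}

\section{Proof of the main theorems}\label{main}

Theorem \ref{A} was proved at the end of Section \ref{mon}. We now prove the other theorems of the introduction, and then consider spaces that are not complete.

\subsection{Infima, suprema and connections}

\begin{proof}[Proof of Theorem \ref{B}]
(1)$\implies$(2). Lemma \ref{JBmom} shows that $\inf S(x)=x^2$.

(2)$\implies$(1). Combine Lemma \ref{infJ} and Proposition \ref{square}.

(1)$\implies$(3). We recover addition from the gauge, in the spirit of \cite{NS,Sch}. Inversion maps $Z(a,b)$ onto
\[
Y:=\{y\in C:\ a^{-1}\le sy\text{ and }b^{-1}\le(1-s)y\text{ for some }s\in(0,1)\}.
\]
The element $c:=a^{-1}+b^{-1}$ is a lower bound of $Y$. Let $\psi$ be a pure state and put $s:=\psi(a^{-1})/\psi(c)$. Lemma \ref{pure}, applied to $a^{-1}/s$ and $b^{-1}/(1-s)$, gives $\inf_Y\psi=\psi(c)$. Hence $c=\inf Y$. All upper bounds of $Z(a,b)$ lie in $C$, so $\sup Z(a,b)=c^{-1}$.

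(3)$\implies$(4). The set $Z(a,b)$ increases with $a$ and $b$, and $Z(x,tx)=\{z\in C:z\le\frac t{1+t}x\}$. So $\sup Z(a,b)$ is a connection with representing function $t/(1+t)$.

(4)$\implies$(1). Let $\sigma$ be a connection with representing function $f$, and put $F(x):=\sigma(v,x)$. If $\mu=\min x$, then
\[
f(\mu)v=\sigma(v,\mu v)\le F(x)\le\sigma(x/\mu,x)=f(\mu)x/\mu.
\]
If $\mu=\max x$, both inequalities are reversed. Evaluating at a state with $\rho(x)=\mu$ shows that $F$ is a lift of $f$. It preserves the order, so Theorem \ref{A} applies.

Finally, let $\sigma$ be any connection on a JB-algebra. Its representing function $f$ is nondecreasing, and $f(t)/t$ is nonincreasing because $\sigma(v/t,v)=(f(t)/t)v$. So $f$ is continuous. With $T:=U_{a^{1/2}}$, the map $(x,y)\mapsto T^{-1}\sigma(Tx,Ty)$ is a connection with the same representing function. By the preceding paragraph and Proposition \ref{ident}, $T^{-1}\sigma(a,Ty)=f(y)$. Take $y=T^{-1}b$.
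\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
(1) Put $F(x):=\inf S_f(x)$. By Lemma \ref{infJ} and Theorem \ref{jensen}, $V$ is a JB-algebra. Lemma \ref{JBmom}(2) gives $F(x)\le f(x)$. Let $L>0$ be a Lipschitz constant of $f$ near $[\min x,\max x]$, and let $\ell_\mu$ be a supporting line at a point $\mu$ of this interval. Then
\[
0\le f(x)-F(x)\le f(x)-\ell_\mu(x)\le2L|x-\mu v|.
\]
So $F(x)=f(x)$ by Lemma \ref{vanish}.

(2) In $C(X)$, the infimum is $f(x)$ by Jensen's inequality and Lemma \ref{JBmom}(2). Conversely, suppose that the infima exist. By (1), $V$ is a JB-algebra on which $x\mapsto f(x)$ is convex.

Let $\mathcal E$ be the space of continuous $g\colon\R\to\R$ such that $\rho(g(x+tp))$ is independent of $t\in\R$ whenever $x\in V$, $p\in V_+$, $\rho\in K$ and $\rho(p)=0$. The proof of \eqref{null} shows that $\mathcal E$ contains $f$ and the polynomials of degree at most $2$. It is closed under affine substitutions and locally uniform limits. Hence it contains the mollifications of $f$, one of which has nonzero third derivative at some point. Subtracting the quadratic Taylor polynomial at that point and rescaling, we find that $\mathcal E$ contains the cube.

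The coefficient of $t$ in $(x+tp)^3$ is $U_xp+2x^2\circ p$, and in $(x^2+tp)^2$ it is $2x^2\circ p$. So $\rho(p)=0$ implies $\rho(U_xp)=0$. For $y\in V$ and $\tau\in K$, the positive functional $\tau\circ U_{y^-}$ vanishes at $y^+$. It follows that $U_{y^-}U_x(y^+)=0$ for all $x,y\in V$.

By the Shirshov--Cohn theorem \cite[Thm.~7.2.5]{HS}, the JB-algebra generated by $x,y,v$ may be realized by self-adjoint operators. There the last identity gives $y^+xy^-=0$. Replacing $y$ by $y-tv$ for all real $t$, we see that $x$ commutes with the spectral projections of $y$. Thus $x^2\circ y=U_xy$, and products of positive elements of $V$ are positive. For a pure state $\psi$ and $0\le e\le v$, the decomposition $\psi=\psi(e\circ\,\cdot\,)+\psi((v-e)\circ\,\cdot\,)$ now gives $\psi(e\circ y)=\psi(e)\psi(y)$. So the pure states are multiplicative, $V$ is associative, and $V\cong C(X)$.
\end{proof}

\subsection{State spaces}

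\begin{proof}[Proof of Theorem \ref{D}]
(1) The first condition says that $V$ is a JB-algebra. In that case $q_x=x^2$ on $K$ by Lemma \ref{JBmom}. Conversely, if $q_x$ is affine and continuous, then it is an element of $V$ and is the infimum of $S(x)$. So Theorem \ref{B} applies.

(2) By Section \ref{JBsec}, the first condition says that $V^{**}$ is a JB-algebra. In that case each $q_x$ is affine by Lemma \ref{pointwise}. Suppose conversely that each $q_x$ is affine. We construct a Jensen map for $t^2$ on $V^{**}$.

We first claim that for $x\in V$, $y_1,y_2\in S(x)$ and $\eps>0$ there is $y\in S(x)$ with $y\le y_j+\eps v$ for $j=1,2$. Otherwise the convex set $\{(y-y_1,y-y_2):y\in S(x)\}$ misses the open convex set $\{(c_1,c_2):\max c_1<\eps,\ \max c_2<\eps\}$. A separating functional is positive. After normalization it has the form $(s\rho_1,(1-s)\rho_2)$ with $s\in[0,1]$ and $\rho_j\in K$, and it is at least $\eps$ on the first set. Thus
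\[
q_x(s\rho_1+(1-s)\rho_2)\ge s\rho_1(y_1)+(1-s)\rho_2(y_2)+\eps\ge sq_x(\rho_1)+(1-s)q_x(\rho_2)+\eps.
\]
This contradiction proves the claim.

Let $\Gamma:=\{(x,y)\in V^2:y\in S(x)+V_+\}$. This set is convex by \eqref{mix}. It contains $(x,y)$ whenever $y\ge\nm x^2v$, so $(0,v)$ is an interior point. Let $\overline\Gamma$ be its weak* closure, and put $T(x):=\{y:(x,y)\in\overline\Gamma\}$ for $x\in V^{**}$.

The inequalities $y\ge2tx-t^2v$ hold on $\Gamma$, hence on $\overline\Gamma$. If $a<b$ and $av\le x\le bv$ in $V^{**}$, then by Goldstine's theorem $x$ is a weak* limit of elements of $V$ with the same bounds. So $(a+b)x-abv\in T(x)$.

We show that $T(x)$ is downward directed. Let $y_1,y_2\in T(x)$ and $\eps>0$. Apply Lemma \ref{closure} to a large ball in $V^3$ and the two sets $\{(x',y_1',y_2'):(x',y'_j)\in\Gamma\}$, $j=1,2$. They have the common interior point $(0,v,v)$. We obtain a bounded net $(x^\gamma,y_1^\gamma,y_2^\gamma)$ that converges weak* to $(x,y_1,y_2)$ and satisfies $(x^\gamma,y_j^\gamma)\in\Gamma$. By the claim there are $y^\gamma\in S(x^\gamma)$ with $0\le y^\gamma\le y_j^\gamma+\eps v$. A weak* cluster point $y_\eps$ of $(y^\gamma)$ lies in $T(x)$ and satisfies $0\le y_\eps\le y_j+\eps v$. A cluster point of $y_\eps$ as $\eps\downarrow0$ is then an element of $T(x)$ below $y_1$ and $y_2$.

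Consequently $Q(x):=\inf T(x)$ exists in $V^{**}$. The map $Q$ satisfies \eqref{sq}, and it is convex because $\overline\Gamma$ is convex. By Proposition \ref{square}, $V^{**}$ is a JB-algebra.
\end{proof}

\subsection{Non-complete order unit spaces}

Let $\hat V$ be the completion of $V$, ordered by the closure of $V_+$, and let $\hat C$ be its open cone. Then $\hat V$ is a complete order unit space with the same states as $V$. Each of its elements is a norm limit of elements of $V$ below it, and also of elements of $V$ above it.

\begin{theorem}\label{NC}
Let $V$ be an order unit space.
\begin{enumerate}
\item If a non-affine function on an open interval has a monotone lift to $V$, then $\hat V$ is a JB-algebra.
\item The set $S(x)$ has an infimum in $V$ for every $x\in V$ if and only if $\hat V$ is a JB-algebra and $V$ is a Jordan subalgebra of it.
\end{enumerate}
\end{theorem}
\begin{proof}
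(1) Proposition \ref{approx} gives an approximate inversion $(\Phi_n)$. In the proof of Proposition \ref{limit}, completeness served only to form the limit. So we obtain an order-reversing map $\Phi\colon C\to\hat C$, homogeneous of degree $-1$, with $\min\Phi(x)=1/\max x$. If $\theta^{-1}x\le y\le\theta x$, then $\theta^{-1}\Phi(x)\le\Phi(y)\le\theta\Phi(x)$. Hence $\Phi$ extends continuously to $\hat C$ with the same properties. The inequality $\Phi(\Phi_n(x))\le\theta x$ for large $n$ gives $\Phi(\Phi(x))\le x$ on $C$, and by continuity on $\hat C$. Now apply Lemma \ref{invol} and Theorem \ref{RTthm}.

(2) Suppose that $Q(x):=\inf S(x)$ exists for all $x\in V$. By Lemma \ref{infJ}, $Q$ is a Jensen map for $t^2$. It is Lipschitz on bounded sets, so it extends to a Jensen map on $\hat V$. By Proposition \ref{square}, $\hat V$ is a JB-algebra, and hence so is $V^{**}$. By Lemma \ref{pointwise}, $x^2\in\hat V$ is the pointwise infimum of $S(x)$ on $K$. In particular $Q(x)\le x^2$. Every element of $V$ below $x^2$ is a lower bound of $S(x)$, so also $x^2\le Q(x)$. Thus $x^2=Q(x)\in V$, and $V$ is a subalgebra.

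Conversely, if $V$ is a subalgebra of the JB-algebra $\hat V$, then $x^2\in V$ is the infimum of $S(x)$ by Lemma \ref{pointwise}.
\end{proof}

In part (1) the space $V$ need not be a subalgebra. The continuous piecewise affine functions on $[0,1]$ are not closed under squaring, yet $x\mapsto x^+$ is an order-preserving lift of $\max(t,0)$ on them.

\end{document}
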